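\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hp}{\frac{\pi}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\centerline{\bf\Large A Short Proof of the Isometrical $\CP^n$-Theorem}

\vskip6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Let $M^n$ $(n\geq3)$ be a complete Riemannian manifold with $\sec_M\geq1$ that contains two complete totally geodesic submanifolds, at least $\hp$ apart, whose dimensions add up to $n-2$. Su, Sun and Wang showed that $M$ is isometric to $\Sp^n/\Z_h$, $\CP^{\frac n2}$ or $\CP^{\frac n2}/\Z_2$, with possible exceptions in dimensions $3$ and $4$. We give a short proof, whose core is an argument in projective geometry. It also shows that the exceptions do not occur.

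\setcounter{section}{-1}

\section{Introduction}

A complete manifold $M$ with $\sec_M\geq 1$ has little room for subsets that lie far from each other. This suggests a question:
\begin{equation}\label{question}
\text{\it Which pairs of distant subsets determine the metric of $M$?}
\end{equation}
Two points at distance $\pi$ do: $M$ is then the unit sphere $\Sp^n$ (Toponogov's Maximal Diameter Theorem, [P]). Two points at distance $\geq\hp$ force $M$ to be locally symmetric or homeomorphic to a sphere ([GS], [GG1], [Wi]), but in the second case they leave the metric undetermined. For submanifolds, the model is the join $\Sp^n=\Sp^{n_1}*\Sp^{n_2}$ with $n_1+n_2=n-1$, and Rong and Wang showed that it is extremal.

\begin{theorem}[{[RW]}]\label{RW}
If two complete totally geodesic submanifolds of $M^n$, of dimensions $n_1$ and $n_2$, are at least $\hp$ apart, then $n_1+n_2\leq n-1$. In the case of equality, $\sec_M\equiv1$.
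\end{theorem}

Dividing a join of odd-dimensional spheres by the Hopf action gives such a pair in $\CP^{\frac n2}$, now with $n_1+n_2=n-2$. This case was treated by Su, Sun and Wang [SSW1]. We prove their theorem in the following form.

\begin{main}
Let $M^n$, $n\geq3$, be a complete Riemannian manifold with $\sec_M\geq1$. Suppose that $M_1^{n_1},M_2^{n_2}\subset M$ are complete and totally geodesic, with $|M_1M_2|\geq\hp$ and $n_1+n_2=n-2$. Then $M$ is isometric to $\Sp^n/\Z_h$, $\CP^{\frac n2}$ or $\CP^{\frac n2}/\Z_2$, and each $M_i$ with $n_i>0$ is isometric to $\Sp^{n_i}/\Z_h$, $\CP^{\frac{n_i}2}$ or $\CP^{\frac{n_i}2}/\Z_2$.
\end{main}

As in [SSW1], the manifolds are connected (so $M_i$ is a point if $n_i=0$), $\Sp^1$ has length $2\pi$, and $\CP^m=\Sp^{2m+1}/S^1$ carries the quotient metric. For $\CP^m/\Z_2$, see A.1 in the Appendix.

\begin{remark}
In [SSW1], $M$ is left undetermined if $n=3$ and some $M_i$ is $\Sp^1/\Z_h$ with $h\geq2$, or if $n=4$ and some $M_i$ is $\RP^2$. These cases need no separate treatment here.
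\end{remark}

\begin{remark}
We close the introduction by comparing the two proofs.

(0.3.1) {\it The key point.} The directions from a point $p\in M_1$ to $M_2$ form a union of great hyperspheres $H_v$, one through each such direction $v$, and $u\in H_v$ implies $v\in H_u$. This symmetry leaves two possibilities: all $H_v$ coincide, or they are the horizontal spheres of a Hopf fibration (Proposition \ref{key}). The argument takes less than a page. It replaces the bulk of [SSW1], namely the parity argument and the construction of an isometric circle action (Lemmas 3.8--3.11 there). Then $M$ is recognized from its Jacobi fields, and quotients are considered only at the end. We do not need Theorem \ref{RW} or Wilking's connectedness theorem, both used in [SSW1]. Nor do we use diameter rigidity or any classification of Riemannian submersions, such as [GG2].

(0.3.2) {\it Borrowed ideas.} Sliding minimal geodesics along a set at distance $\hp$ goes back to Gromoll and Grove [GG1]. The hyperspheres $H_v$, the division into Parts a and b, and the sets $W$ and $B$ below appear in [SSW1]; everything we need about them is proved here. Finding the curvature of a projective line by placing it inside $B$ is an idea from [SSW2]. Hangan and Lutz [HL] used the fundamental theorem of projective geometry to classify totally geodesic hyperplane fields on spheres, and their result was applied to manifolds with $\sec\geq1$ in [SSS]. We add that such a field, given only on part of the sphere, is either trivial or defined everywhere. For a K\"ahler analogue of the Main Theorem, whose proof also ends with Jacobi fields, see [Z].

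(0.3.3) {\it Convexity.} In [SSW1], the Maximal Diameter Theorem is applied as soon as a totally geodesic unit sphere has been found. This tacitly uses that antipodal points of that sphere are at distance $\pi$ in the ambient manifold, which is clear if the sphere is convex. We do not assume it. For $n_1,n_2>0$ the verification takes three lines, and the remaining case is done in A.2. The two results from Alexandrov geometry quoted there are used for nothing else.
\end{remark}

\section{Toponogov's Comparison Theorem}

Geodesics have unit speed, and $\gamma_v$ is the one with initial vector $v$. A {\it segment} $[pq]$ is a minimal geodesic from $p$ to $q$, and $|pq|$ is its length. The set of initial vectors of all $[pq]$ is denoted by $\Uparrow_p^q$, and its cardinality by $\lambda_{pq}\in\mathbb N\cup\{+\infty\}$. For $X\subset M$, we write $X^{\geq\hp}$ (resp.\ $X^{=\hp}$) for the set of points at distance $\geq\hp$ (resp.\ $=\hp$) from every point of $X$.

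\begin{theorem}[{[P], [GM]}]\label{top}
Let $M$ be complete with $\sec_M\geq1$.

\noindent{\rm(i)} For a point $p$ and a geodesic $c$, the function $\varphi(s)=\cos|p\,c(s)|$ satisfies $\varphi''+\varphi\geq0$ in the barrier sense. Hence
$$\varphi(s)\sin\ell\leq\varphi(0)\sin(\ell-s)+\varphi(\ell)\sin s\quad\text{for }0\leq s\leq\ell<\pi.$$

\noindent{\rm(ii)} If $[qp]$ and $[qr]$ have lengths $a,b$ and make an angle $\theta$, then
$$\cos|pr|\geq\cos a\cos b+\sin a\sin b\cos\theta.$$

\noindent{\rm(iii)} If {\rm(ii)} is an equality and $a,b,\theta\in(0,\pi)$, then $[qp]$, $[qr]$ and some $[pr]$ bound a totally geodesic surface isometric to the corresponding triangle in $\Sp^2$.
\end{theorem}

By (i),
\begin{equation}\label{convex}
X^{\geq\hp}\text{ contains every segment of length $<\pi$ whose ends it contains.}
\end{equation}
If $\varphi\leq0$ on all of $\mathbb R$, then (i) shows that $\varphi$ is convex and bounded, hence constant, hence zero. This gives a fact attributed in [SSW1] to Yamaguchi:
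\begin{equation}\label{equal}
L^{\geq\hp}=L^{=\hp}\quad\text{if $L$ is complete and totally geodesic with $\dim L>0$.}
\end{equation}

\section{Preliminaries}

From now on $M,M_1,M_2$ are as in the Main Theorem. Since $n\geq3$, we may assume that $n_2>0$. By \eqref{equal},
\begin{equation}\label{dist}
|pq|=\hp\quad\text{for all }p\in M_1,\ q\in M_2.
\end{equation}

\begin{lemma}\label{slide}
Let $p\in M$, and let $c:I\to\{p\}^{=\hp}$ be a geodesic of $M$, with $0$ interior to $I$. Let $v\in\Uparrow_p^{c(0)}$, and let $w\in T_pM$ be the parallel translate of $c'(0)$ along $\gamma_v$. Then $w\perp v$, and
$$v(s)=v\cos s+w\sin s\ \in\ \Uparrow_p^{c(s)}\quad\text{for all }s\in I.$$
Moreover, $\partial_s\gamma_{v(s)}(t)=\sin t\cdot Y(t)$, where $Y$ is parallel along $\gamma_{v(s)}$ with $Y(0)=v'(s)$ and $Y(\hp)=c'(s)$. The field $\gamma_{v(s)}'(\hp)$ is parallel along $c$.
\end{lemma}

\begin{proof}
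By the first variation formula, $\gamma_v$ meets $c$ at a right angle. So $\gamma_v$ and a short piece of $c$ give equality in Theorem \ref{top}(ii), and they span a totally geodesic spherical triangle with two right angles. In this triangle all the assertions are evident. Repeat the construction from its third side, and continue along $c$ in both directions. On the common side of two consecutive triangles, both values of $v'(s)$ are the parallel translate of $c'(s)$. Hence the arcs $v(s)$ fit together into one great circle.
\end{proof}

In particular, the geodesics of $M_i$ are $2\pi$-periodic, so $M_i$ is compact.

For $p\in M_1$, let $\nu_p$ be the normal space of $M_1$ at $p$; it has dimension $n_2+2$. Put
$$E_p=\bigcup_{q\in M_2}\Uparrow_p^q\ \subset\nu_p,\qquad F_p:E_p\to M_2,\quad F_p(v)=\gamma_v(\tfrac\pi2).$$
For $q\in M_2$, define $E_q\subset\nu_q$ in the same way. Given $v\in E_p$, let $H_v$ be the span of $v$ and the parallel translate of $T_{F_p(v)}M_2$ along $\gamma_v$. It depends continuously on $v$. A unit vector $u\in H_v$ has the form $v(s)$ of Lemma \ref{slide} for a geodesic $c$ of $M_2$, and then $H_u$ contains $v(s)$ and $v'(s)$. Therefore
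\begin{equation}\label{sym}
u\in H_v,\ |u|=1\quad\Longrightarrow\quad u\in E_p\ \text{ and }\ v\in H_u.
\end{equation}
It follows that $H_v$ is a hyperplane in $\nu_p$ and that $H_{-v}=H_v$. Lemma \ref{slide} also shows that
\begin{equation}\label{iso}
dF_p:H_v\cap v^\perp\to T_{F_p(v)}M_2\ \text{ is parallel translation along }\gamma_v.
\end{equation}

\begin{prop}\label{key}
For each $p\in M_1$, one of the following holds.

\noindent{\rm(a)} $E_p$ is the unit sphere of a hyperplane in $\nu_p$, and $F_p$ is a Riemannian covering.

\noindent{\rm(b)} $E_p$ is the unit sphere of $\nu_p$, and $H_v=(Jv)^\perp$ for an orthogonal complex structure $J$ on $\nu_p$. The map $F_p$ is the Hopf map of $J$ followed by a Riemannian covering $\CP^{\frac{n_2}2}\to M_2$.
\end{prop}

\begin{proof}
View $E_p$ as a subset of the real projective space $P$ of $\nu_p$, and $H$ as a continuous map from $E_p$ to the dual space $P^*$. Note that $\dim P\geq2$. If $H$ is constant, then \eqref{sym} and \eqref{iso} give (a). Assume that it is not.

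{\it Step 1: $E_p=P$.} Let $l\subset E_p$ be a line, and let $x,y,z\in l$ with $x\neq y$. If $u\in H_x\cap H_y$, then $H_u$ contains $x$ and $y$, hence $z$, and so $u\in H_z$. Thus
$$H_x\cap H_y\subset H_z.$$
Consequently, either $H$ is constant on $l$, or it maps $l$ injectively into a pencil of hyperplanes, that is, a line of $P^*$. In the second case it maps $l$ onto the pencil, because both are circles.

The second case does occur. Indeed, take $H_x\neq H_y$ and $u\in H_x\cap H_y$. We may assume that $H_u\neq H_x$, and the line through $x$ and $u$ lies in $H_x\subset E_p$. Since the hyperplanes of a pencil cover $P$, we get $E_p=P$.

{\it Step 2 (cf.\ {\rm[HL]}): $H_v=(Av)^\perp$ for an invertible skew-symmetric $A$.} Let $l$ be any line. For every $u\in P$, the hyperplane $H_u$ meets $l$ in some $z$, and then $u\in H_z$. So $H$ is not constant on $l$. Therefore $H:P\to P^*$ is injective and maps lines onto lines; by invariance of domain it is bijective. The fundamental theorem of projective geometry ([A, Theorem 2.26]) says that such a bijection between real projective spaces of dimension $\geq2$ is induced by a linear isomorphism. Thus $H_v=(Av)^\perp$ with $A$ invertible, and $A$ is skew because $v\in H_v$.

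{\it Step 3: $A$ generates a Hopf action.} Let $Z$ be the Jacobi field along $\gamma_v$ with $Z(0)=0$ and $Z'(0)=Av$. Let $Y$ be parallel with $Y(0)\in H_v\cap v^\perp$. Since $\sin t\cdot Y$ is a Jacobi field, $R(Y,\gamma_v')\gamma_v'=Y$. So $\langle Z,Y\rangle$ solves $y''+y=0$ with zero initial data, and vanishes. Hence $dF_p(Av)=Z(\hp)$ is both tangent and normal to $M_2$, so it is zero. This proves that $F_p\circ e^{tA}=F_p$.

Rescale $A$ so that its eigenvalues are $\pm ia_j$ with $1=a_1\geq a_2\geq\dots>0$, and choose a unit vector $v$ with $A^2v=-v$. The isometry $e^{2\pi A}$ fixes $v$ and $Av$, so it preserves their orthogonal complement $H_v\cap v^\perp$. On this space $dF_p\circ e^{2\pi A}=dF_p$, and $dF_p$ is injective. Hence $e^{2\pi A}=\mathrm{id}$, all $a_j$ equal $1$, and $J=A$ is a complex structure. By \eqref{iso}, $F_p$ descends to a local isometry $\CP^{\frac{n_2}2}\to M_2$, which is a covering.
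\end{proof}

If $n_1>0$, the proposition also applies with $M_1$ and $M_2$ exchanged. So in all cases $\lambda_{pq}$ is independent of $p\in M_1$ and $q\in M_2$. It is finite in case (a) and infinite in case (b).

Finally, let $W$ be the union of all segments from $M_1$ to $M_2$. Each of them realizes $|M_1M_2|$, so its interior comes before the cut loci of both submanifolds. Hence the normal exponential maps are diffeomorphisms near the sets below, and identify
\begin{equation}\label{charts}
\begin{aligned}
W\setminus M_2&\quad\text{with}\quad\{tv\mid p\in M_1,\ v\in E_p,\ 0\leq t<\tfrac\pi2\},\\
W\setminus M_1&\quad\text{with}\quad\{t\xi\mid q\in M_2,\ \xi\in E_q,\ 0\leq t<\tfrac\pi2\}.
\end{aligned}
\end{equation}

\section{Proof of The Main Theorem}

In Parts a and b we assume that {\it $M$ is simply connected}. The general case is deduced from Lemmas \ref{sphere} and \ref{cp} at the end of the section.

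\vskip3mm
\noindent{\bf Part a.} The case $\lambda_{pq}\equiv h<+\infty$.

\begin{lemma}\label{sphere}
If $\lambda_{pq}\equiv h<+\infty$, then $M$ is isometric to $\Sp^n$.
\end{lemma}

The proof uses Lemma \ref{hyper} below and two classical facts.

\vskip1mm
\noindent(C) In a positively curved $n$-manifold, let $C$ be a compact, connected, locally convex set with nonempty interior and nonempty boundary. Then $\partial C$ is homeomorphic to $\Sp^{n-1}$. (The soul of $C$ is a point; see [CG].)

\vskip1mm
\noindent(D) If a finite cell complex $K$ is embedded in a closed simply connected $d$-manifold $X$, then $H^{d-1}(K;\Z)$ is torsion free. (By duality, [H, \S3.3], this group is $H_1(X,X\setminus K)$, which injects into $H_0(X\setminus K)$.)

\begin{lemma}\label{hyper}
Suppose that $\lambda_{pq}\equiv h<+\infty$, and that for each $q\in M_2$ the set $E_q$ is the unit sphere of a hyperplane in $\nu_q$. Then $h=1$.
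\end{lemma}

\begin{proof}
By Lemma \ref{slide}, the sets $E_p$ and $E_q$ are invariant under parallel translation along geodesics of $M_1$ and $M_2$ respectively. So they span smooth subbundles of corank one in the normal bundles. By \eqref{charts}, $W$ is a closed connected smooth hypersurface.

A point $x\in W\setminus(M_1\cup M_2)$ lies on a unique segment $\gamma_v=[pq]$ from $M_1$ to $M_2$; put $t=|px|$. Sliding either end by Lemma \ref{slide} produces the tangent vectors $\cos t\cdot X$ and $\sin t\cdot Y$ of $W$, where $X,Y$ are parallel along $\gamma_v$, $X(0)\in T_pM_1$ and $Y(\hp)\in T_qM_2$. They are perpendicular to $\gamma_v'$, and to each other since $Y(0)\in\nu_p$. Hence $x\mapsto(p,q,t)$ is a local isometry to $M_1\times M_2\times(0,\hp)$ with the join metric
$$\cos^2t\cdot g_{M_1}+\sin^2t\cdot g_{M_2}+dt^2.$$
This metric has curvature $1$, because each $M_i$ is a point or is covered by a unit sphere. For a second point $x'$, Theorem \ref{top}(i) and \eqref{dist} give
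\begin{align*}
\cos|xx'|&\leq\cos t\cos|px'|+\sin t\cos|qx'|\\
&\leq\cos t\cos t'\cos|pp'|+\sin t\sin t'\cos|qq'|.
\end{align*}
For $x'$ near $x$, the last expression is the cosine of the distance in the join metric. So short geodesics of $W\setminus(M_1\cup M_2)$ are minimal in $M$. By continuity, all of $W$ is totally geodesic and has curvature $1$.

Since $M$ is simply connected, $W$ bounds a domain, and this domain is locally convex. By (C), $W$ is simply connected, so it is isometric to $\Sp^{n-1}$. Then $M_2$ is a great sphere in $W$, and the Riemannian covering $F_p:\Sp^{n_2}\to M_2$ has degree $h=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sphere}]
By the Maximal Diameter Theorem, it suffices to derive a contradiction from $\diam(M)<\pi$.

{\it Case 1: $n_1>0$.} Proposition \ref{key} and Lemma \ref{hyper} give $h=1$. Take $p\in M_1$ and $v\in E_p$. By \eqref{convex} and \eqref{equal}, a segment from $F_p(v)$ to $F_p(-v)$ lies in $M_1^{=\hp}$. Lemma \ref{slide} lifts it to an arc of length $<\pi$ from $v$ to $-v$ in the unit sphere, which is absurd.

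{\it Case 2: $M_1=\{p\}$.} The set $C=\{p\}^{\geq\hp}$ is convex by \eqref{convex}, and $M_2\subset\partial C$. Suppose that the space form $M_2$ is not orientable. Then it is $\RP^{n-2}$, with $h=2$ and $H^{n-2}(M_2;\Z)=\Z_2$. By (D) it does not embed in $\Sp^{n-1}$, so by (C) the set $C$ has no interior. Thus every $q\in M_2$ is a maximum point of the distance from $p$, and by the first variation formula the two vectors of $E_q$ are opposite. Now Lemma \ref{hyper} gives $h=1$, a contradiction.

So $M_2$ is orientable. By \eqref{charts}, $W$ is $M_2$ with one $(n-1)$-cell attached along the map $F_p$, which has degree $h$. Hence $H^{n-1}(W;\Z)=\Z_h$, and (D) gives $h=1$. Thus $M_2$ is a unit sphere, and so $\diam(M)=\pi$, a contradiction. (The last step is immediate if $M_2$ is convex; A.2 proves it without this assumption.)
\end{proof}

\vskip2mm
\noindent{\bf Part b.} The case $\lambda_{pq}=+\infty$.

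\begin{lemma}\label{cp}
If $\lambda_{pq}=+\infty$, then $M$ is isometric to $\CP^{\frac n2}$.
\end{lemma}

We first show that one such pair of submanifolds produces many others.

\begin{lemma}\label{move}
Suppose that $\lambda_{pq}=+\infty$, and write $n_2=2m$.

\noindent{\rm(3.4.1)} $W=M$, and $M_2$ is isometric to $\CP^m$.

\noindent{\rm(3.4.2)} For $q\in M_2$, the set
$$B=\{\gamma_v(t)\mid p\in M_1,\ v\in E_p,\ v\perp\ \Uparrow_p^q,\ 0\leq t\leq\tfrac\pi2\}$$
equals $\{q\}^{\geq\hp}$. It is a totally geodesic submanifold isometric to $\CP^{\frac n2-1}$.
\end{lemma}

\begin{proof}
(3.4.1) By Proposition \ref{key}(b), a shortest geodesic from $M_1$ to any other point is some $\gamma_v$ with $v\in E_p$. Its length is at most $\hp$, since $\gamma_v$ and $\gamma_{-v}$ meet at time $\hp$. So $W=M$. By \eqref{charts}, each $E_q$ is then the whole unit sphere of $\nu_q$, and $M\setminus M_1$ is an open disc bundle over $M_2$. As $M_1$ has codimension $n_2+2\geq3$, the set $M\setminus M_1$ is simply connected. Hence so is $M_2$, and the covering $\CP^m\to M_2$ is an isometry.

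(3.4.2) Let $L=\CP^{m-1}$ be the set of points at distance $\hp$ from $q$ in $M_2$. Each $F_p$ is a Hopf map, so $B$ is the union of all segments from $M_1$ to $L$. Since $W=M$, we have $M_2=M_1^{\geq\hp}$, and by \eqref{convex} distances in $M_2$ agree with those in $M$. Thus $\{q\}^{\geq\hp}$ contains $M_1$ and $L$, and by \eqref{convex} it contains $B$. Conversely, a point $x\notin B$ has the form $\gamma_v(t)$ with $v\in E_p$, $0<t\leq\hp$ and $\langle v,w\rangle>0$ for some $w$ in the great circle $\Uparrow_p^q$. Theorem \ref{top}(ii) gives $\cos|qx|\geq\langle v,w\rangle\sin t>0$. So $B=\{q\}^{\geq\hp}$.

In the identifications \eqref{charts}, $B\setminus M_1$ is the normal disc bundle of $M_2$ restricted to $L$, and $B\setminus M_2$ is the disc bundle over $M_1$ with fibers in $\nu_p\cap(\Uparrow_p^q)^\perp$. The latter is smooth, because by Lemma \ref{slide} the circles $\Uparrow_p^q$ are parallel along geodesics of $M_1$. So $B$ is a closed connected submanifold of codimension $2$, and it is totally geodesic by \eqref{convex}. The pair $(\{q\},B)$ therefore satisfies the hypotheses of the Main Theorem. It has $\lambda=+\infty$ since $M_1\subset B$, and (3.4.1) shows that $B$ is isometric to $\CP^{\frac n2-1}$.
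\end{proof}

\begin{proof}[Proof of Lemma \ref{cp}]
Replacing $(M_1,M_2)$ by $(\{q\},B)$, we may assume that $M_1=\{p\}$ and $n=2m+2$ with $m\geq1$. Then $J$ identifies $T_pM$ with $\mathbb C^{m+1}$, and $\exp_p$ maps the open ball of radius $\hp$ diffeomorphically onto $M\setminus M_2$. Fix a unit vector $v$. For a parallel field $Y$ along $\gamma_v$, let $Z$ be the Jacobi field with $Z(0)=0$ and $Z'(0)=Y(0)$. We claim that, on $[0,\hp]$,
\begin{equation}\label{jacobi}
Z=\sin t\cdot Y\ \text{ if }Y(0)\perp v,Jv,\qquad Z=\tfrac12\sin2t\cdot Y\ \text{ if }Y(0)=Jv.
\end{equation}
The first formula is in Lemma \ref{slide}. For the second, choose a unit vector $w\perp v,Jv$, and apply (3.4.2) to $q=F_p(w)$. The segments with initial vectors $e^{\theta J}v$ all run from $p$ to $F_p(v)$ inside $B$. So $Z$ is a Jacobi field of $B=\CP^m$ that vanishes at $0$ and $\hp$. Every such field is $\sin 2t$ times a parallel field, which proves the claim.

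The formulas \eqref{jacobi} determine the metric in normal coordinates at $p$, and they also hold in $\CP^{m+1}$. So $M\setminus M_2$ is isometric to $\CP^{m+1}\setminus\CP^m$. Removing a submanifold of codimension $2$ does not change distances, so the isometry extends to the completions $M$ and $\CP^{m+1}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Write $M=\tilde M/\Gamma$ with $\tilde M$ simply connected, and let $\tilde M_i$ be a component of the preimage of $M_i$. For every $g\in\Gamma$, the pair $(\tilde M_1,g\tilde M_2)$ satisfies the hypotheses of the theorem.

If $\lambda=+\infty$ for $(\tilde M_1,\tilde M_2)$, then $\tilde M$ and each $\tilde M_i$ with $n_i>0$ are complex projective spaces, by Lemma \ref{cp} and (3.4.1). The conclusion follows from A.1.

Otherwise $\tilde M=\Sp^n$ by Lemma \ref{sphere}. By \eqref{dist}, $\tilde M_2$ and $g\tilde M_2$ are great hyperspheres in $\tilde M_1^{=\hp}=\Sp^{n_2+1}$. They meet since $n_2>0$, and being components of the same set they coincide. So $\Gamma$ preserves $\tilde M_2$, and likewise $\tilde M_1$ if $n_1>0$. If $n_1=0$, then $\Gamma$ acts freely and isometrically on the circle $\tilde M_2^{=\hp}$. If $n_1>0$, it acts freely on the two-point set $(\tilde M_1\cup\tilde M_2)^{=\hp}$. In both cases $\Gamma$ is a cyclic group $\Z_h$. Hence $M=\Sp^n/\Z_h$, and $M_i=\Sp^{n_i}/\Z_h$ when $n_i>0$.
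\end{proof}

\section*{Appendix}

\noindent{\bf A.1.} On the quotients of $\CP^m$

\vskip1mm
Every isometry of $\CP^m$ is induced by a unitary or an antiunitary map of $\mathbb C^{m+1}$. Those of the first kind have fixed points, so a group acting freely has order at most $2$. A free involution comes from an antiunitary $\sigma$ whose square is a scalar. This scalar commutes with $\sigma$, so it is $\pm1$; and it is $-1$, since otherwise $\sigma$ fixes a nonzero vector. Thus $\sigma$ is a quaternionic structure. It exists only for odd $m$ and is unique up to unitary conjugation. The quotient is the canonical $\CP^m/\Z_2$.

\vskip4mm
\noindent{\bf A.2.} On the diameter of $M$ when $M_1=\{p\}$ and $h=1$

\vskip1mm
Here $M_2$ is a unit $(n-2)$-sphere, and we show that $\diam(M)=\pi$ without assuming that $M_2$ is convex. We quote two results.

\vskip1mm
\noindent(A.2.1) ([AKP, Theorem 1]) In a Riemannian manifold with $\sec\geq1$, the boundary of a compact convex set with nonempty interior is, in its inner metric, an Alexandrov space with curvature $\geq1$.

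\vskip1mm
\noindent(A.2.2) ([GP, Maximal Volume Theorem]) Let $X$ be a $d$-dimensional Alexandrov space with curvature $\geq1$ and $\vol\partial X=\vol\Sp^{d-1}$. Then $X$ is a {\it lens}, that is, the intersection of two hemispheres of $\Sp^d$ with dihedral angle $\alpha\in(0,\pi]$.

\vskip1mm
Suppose that $\diam(M)<\pi$, so that $C=\{p\}^{\geq\hp}$ is convex. The segment from $p$ to a point $q\in M_2$ is unique, so by the first variation formula the distance from $p$ keeps increasing just beyond $q$. Hence $C$ has interior points. By (C) and (A.2.1), $\partial C$ is a topological $(n-1)$-sphere with curvature $\geq1$. By the Jordan--Brouwer theorem, $M_2$ divides it into two closed pieces $X_\pm$.

Nearby points of $M_2$ are joined by a unique shortest curve in $M$, and this curve lies in $M_2$. So each $X_\pm$ is locally convex in $\partial C$, and is therefore an Alexandrov space with curvature $\geq1$ and boundary $M_2$. By (A.2.2) it is a lens. Its angle is $\pi$, for otherwise there would be arbitrarily close boundary points whose shortest connection leaves the boundary. Thus $X_\pm$ are hemispheres, and $\vol\partial C=\vol\Sp^{n-1}$. By (A.2.2) again, the convex set $C$ is a lens. A lens has diameter $\pi$, a contradiction. \hfill$\Box$

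\begin{thebibliography}{SSW2}

\bibitem[A]{A} E. Artin, {\it Geometric Algebra}, Interscience, 1957.

\bibitem[AKP]{AKP} S. Alexander, V. Kapovitch and A. Petrunin, An optimal lower curvature bound for convex hypersurfaces in Riemannian manifolds, {\it Illinois J. Math.} 52 (2008); arXiv:1303.5884.

\bibitem[CG]{CG} J. Cheeger and D. Gromoll, On the structure of complete manifolds of nonnegative curvature, {\it Ann. of Math.} 96 (1972).

\bibitem[GG1]{GG1} D. Gromoll and K. Grove, A generalization of Berger's rigidity theorem for positively curved manifolds, {\it Ann. Sci. \'Ecole Norm. Sup.} 20 (1987).

\bibitem[GG2]{GG2} D. Gromoll and K. Grove, The low-dimensional metric foliations of Euclidean spheres, {\it J. Differential Geom.} 28 (1988).

\bibitem[GM]{GM} K. Grove and S. Markvorsen, New extremal problems for the Riemannian recognition program via Alexandrov geometry, {\it J. Amer. Math. Soc.} 8 (1995).

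\bibitem[GP]{GP} K. Grove and P. Petersen, Alexandrov spaces with maximal radius, {\it Geom. Topol.} 26 (2022); arXiv:1805.10221.

\bibitem[GS]{GS} K. Grove and K. Shiohama, A generalized sphere theorem, {\it Ann. of Math.} 106 (1977).

\bibitem[H]{H} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HL]{HL} Th. Hangan and R. Lutz, Champs d'hyperplans totalement g\'eod\'esiques sur les sph\`eres, {\it Ast\'erisque} 107--108 (1983).

\bibitem[P]{P} P. Petersen, {\it Riemannian Geometry}, Graduate Texts in Mathematics 171, Springer.

\bibitem[RW]{RW} X. Rong and Y. Wang, Finite quotient of join in Alexandrov geometry, {\it Trans. Amer. Math. Soc.} 374 (2021).

\bibitem[SSS]{SSS} B. Schmidt, K. Shankar and R. Spatzier, Positively curved manifolds with large spherical rank, {\it Comment. Math. Helv.} 91 (2016); arXiv:1409.7606.

\bibitem[SSW1]{SSW1} X. Su, H. Sun and Y. Wang, An isometrical $\CP^n$-theorem, arXiv:1506.03535.

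\bibitem[SSW2]{SSW2} X. Su, H. Sun and Y. Wang, On the Blaschke's conjecture, arXiv:1504.05300.

\bibitem[Wi]{Wi} B. Wilking, Index parity of closed geodesics and rigidity of Hopf fibrations, {\it Invent. Math.} 144 (2001).

\bibitem[Z]{Z} J. Zhu, On diameter rigidity from two complementary complex submanifolds, arXiv:2611.35650.

\end{thebibliography}

\end{document}
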